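\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sfT}{\mathsf T}
\newcommand{\wideand}{\quad\text{ and }\quad}
\DeclareMathOperator{\rank}{rank}

\title{Matroids representable over one of several finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a finite union of minor-closed classes of matroids, each representable over some finite field and each with finitely many excluded minors, has finitely many excluded minors.
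This reduces the Kelly--Rota conjecture to Rota's conjecture.
We also show that if two matroids over finite fields have a common basis and disagree on a bounded, nonzero number of bases, then these bases are close to each other and both matroids have bounded path-width.
This extends the finiteness of complement minimally non-totally unimodular matrices to every pair of finite fields.
\end{abstract}
\maketitle

\section{Introduction}
A totally unimodular matrix represents the same matroid over $\F_2$ and over $\F_3$.
Matrices that narrowly fail to be totally unimodular give a binary and a ternary matroid that nearly coincide.
Truemper's complement totally unimodular matrices describe such pairs that disagree on one basis~\cite{Truemper1980,Truemper1992}.
His complement minimally non-totally unimodular matrices, which also occur in the decomposition of totally equimodular matrices~\cite{CGV}, give pairs that disagree on two complementary bases.
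Choi and Vall\'ee proved that the latter matrices have order $3$ or $5$~\cite{CV}.
Their proof rests on the theorem of Mayhew, Oporowski, Oxley, and Whittle that the class of matroids that are binary or ternary has eight excluded minors~\cite{MOOW}.

This finiteness has long been expected for other fields.
Rota conjectured that representability over a fixed finite field has finitely many excluded minors.
A proof was announced by Geelen, Gerards, and Whittle~\cite{GGW}.
Kelly and Rota conjectured more generally that, for every finite family $\cF$ of finite fields, the matroids representable over at least one member of $\cF$ have finitely many excluded minors~\cite{KR}; see also~\cite{MOOW}.
Brylawski asked whether having finitely many excluded minors is always preserved by finite unions~\cite{Brylawski}, and Vertigan showed that it is not; see~\cite{Bonin}.
We prove that it is preserved for classes representable over finite fields.

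\begin{theorem}\label{thm:union}
Let $F_1,\ldots,F_m$ be finite fields.
For each $\alpha$, let $\cM_\alpha$ be a minor-closed class of $F_\alpha$-representable matroids with finitely many excluded minors.
Then $\cM_1\cup\cdots\cup\cM_m$ has finitely many excluded minors.
\end{theorem}

An excluded minor for the union need not be representable, and its one-element minors may require fields of different characteristics.
For this reason, well-quasi-ordering over a single field does not apply to it.

\begin{corollary}\label{cor:KR}
The Kelly--Rota conjecture holds for $\cF$ if Rota's conjecture holds for each member of $\cF$.
In particular, the two conjectures are equivalent.
The Kelly--Rota conjecture holds unconditionally if all members of $\cF$ have order at most~$5$.
\end{corollary}

For instance, the class of matroids that are ternary or quaternary has finitely many excluded minors.
For larger fields, the Kelly--Rota conjecture now depends only on the result announced in~\cite{GGW}, which we do not reprove.

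Our second theorem treats Truemper's situation for arbitrary finite fields.
Given two matroids on one ground set, call a set \emph{exceptional} if it is a basis of exactly one of them.
A matroid on $E$ has \emph{path-width} at most $c$ if $E$ can be ordered so that $r(X)+r(E-X)-r(E)\leq c$ for every initial segment~$X$.

\begin{theorem}\label{thm:almost}
For all finite fields $F_1,F_2$ and every integer $s$, there is an integer $c$ with the following property.
Let $M_1$ and $M_2$ be matroids on the same ground set, representable over $F_1$ and $F_2$ respectively, and with a common basis.
Suppose that the number of exceptional sets is between $1$ and $s$.
Then any two exceptional sets differ in at most $c$ elements, and $M_1$ and $M_2$ have path-width at most~$c$.
\end{theorem}

\begin{corollary}\label{cor:TU}
For every $s$ there is an integer $c$ with the following property.
If an integer matrix has at most $s$ square submatrices with determinant outside $\{0,\pm1\}$, then any two of its submatrices with determinant $\pm2$ differ in at most $c$ rows and columns.
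\end{corollary}

If $B$ is complement minimally non-totally unimodular, then pivoting
$\left[\begin{smallmatrix}2&\one^{\sfT}\\ \one&B\end{smallmatrix}\right]$
on its corner gives half of a thick te-interlace, up to signs; see~\cite[Section~2]{CV}.
Hence the corner and $B$ are its only submatrices with determinant outside $\{0,\pm1\}$, and both have determinant $\pm2$.
The case $s=2$ therefore recovers the finiteness in~\cite{CV}.
It does not recover the exact orders, since our proofs use compactness and give no explicit bounds.

Both theorems follow from a structure theorem for tuples of matrices, over different fields, whose submatrices have almost equal ranks (Theorem~\ref{thm:letter}).
For a single matrix, it implies the bounded canopy conjecture~\cite[Conjecture~1.7]{MWZ}, a matroid analogue of the vital linkage theorem~\cite{RS}.
That conjecture, and Theorem~\ref{thm:almost} for a circuit-hyperplane relaxation over one field, are reported to be steps in the announced proof of Rota's conjecture~\cite{GH}.
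Relaxations over $\F_4$ are described in~\cite{COZ}.
We claim no priority for these one-field statements, and we do not assume them.

In Section~\ref{sec:null} we state the structure theorem and pass to an infinite matrix.
In Section~\ref{sec:germs} we attach a graph to this matrix, and show that it suffices to exclude two-way infinite induced paths.
Sections~\ref{sec:moves} and~\ref{sec:levels} determine the graph near such a path, and Section~\ref{sec:bands} derives a contradiction.
The results above are deduced in Section~\ref{sec:proof}.

\section{Null sets and letter matrices}\label{sec:null}

Let $R=F_1\times\cdots\times F_m$ be a product of finite fields, and put $K=R^k$.
A matrix $A$ over $R$ is a tuple of \emph{components} $A_1,\ldots,A_m$.
It is \emph{$d$-coherent} if, for every finite submatrix, the ranks of the components differ by at most~$d$.
We write $A[X,Y]$ for a submatrix and $A[X]$ for $A[X,X]$.

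A \emph{labelled matrix} on a set $I$ consists of a partition of $I$ into \emph{even} and \emph{odd} elements, a map $v\colon I\to K$, and a symmetric matrix $A\in R^{I\times I}$ with $A(x,y)=0$ whenever $x$ and $y$ have the same parity.
A nonempty finite set $J\subseteq I$ is \emph{null} if some $z\colon J\to K$ satisfies
\begin{equation}\label{eq:null}
v(x)+\sum_{y\in J}A(x,y)z(y)=0\quad(x\in J)\wideand \sum_{x\in J}v(x)z(x)^{\sfT}=0.
\end{equation}
We will see in Lemma~\ref{lem:exchange} that deletion and contraction can be exchanged on a null set without changing a given minor.

A symmetric matrix with zero diagonal is a \emph{$c$-letter matrix} if its indices can be linearly ordered and assigned letters from an alphabet of size $c$ so that, for $x\prec y$, the entry $A(x,y)$ depends only on the ordered pair of letters of $x$ and~$y$.
This is the matrix version of the letter graphs of Petkov\v{s}ek~\cite{Petkovsek}.
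Adding an index to a $c$-letter matrix gives a $(c|R|+1)$-letter matrix: put the new index first, give it a new letter, and record its row in the other letters.

\begin{theorem}\label{thm:letter}
For all $R$, $k$, and $d$, there is an integer $c$ such that every finite $d$-coherent labelled matrix without null sets is a $c$-letter matrix.
\end{theorem}

We use Higman's lemma~\cite{Higman} in the following form.
In an infinite sequence of $r$-tuples of words over a finite alphabet, there are two tuples such that each word of the earlier one is a subsequence of the corresponding word of the later one.

\begin{lemma}\label{lem:infinite}
If Theorem~\ref{thm:letter} fails, then some infinite $d$-coherent labelled matrix without null sets is not a $c$-letter matrix for any~$c$.
\end{lemma}
\begin{proof}
For fixed $c$, a minimal matrix that is not a $c$-letter matrix is a $(c|R|+1)$-letter matrix.
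By Higman's lemma there are only finitely many of these, as in~\cite{Petkovsek}.
Choose a counterexample for each $c$ and take a nonprincipal ultraproduct.
For every $c$, it contains one of these minimal matrices.
It is $d$-coherent and has no null set, since each of its finite parts occurs in a factor.
\end{proof}

Until the end of Section~\ref{sec:bands}, we fix an infinite $d$-coherent labelled matrix $A$ on $I$ without null sets.

\begin{lemma}\label{lem:homogeneous}
Let $J_1,J_2,\ldots$ be disjoint subsets of $I$, each indexed by the same nonempty finite set $H$ and with the same labels $v\in K^H$.
Suppose that $A[J_i]=B$ for all $i$, and $A[J_i,J_j]=S$ for all $i<j$.
\begin{enumerate}
\item The matrices $S^{\sfT}-S$ and $B-S$ are $0$-coherent.
\item The matrix $B-S$ is not invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $X,Y\subseteq H$, and put $D=(S^{\sfT}-S)[X,Y]$ and $D'=(B-S)[X,Y]$.
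For $0\leq i<n$, take the rows $X$ in $J_{3i+1}$ and the columns $Y$ in $J_{3i+2}$.
Subtracting consecutive groups of rows shows that component $\alpha$ of this submatrix has rank $n\rank D_\alpha+O(1)$.
Now add the rows $X$ in $J_{3i+2}$ and the columns $Y$ in $J_{3i+3}$.
Apart from boundedly many rows and columns, row subtractions give a block diagonal matrix with blocks
$\left[\begin{smallmatrix}D'&0\\ D&D\end{smallmatrix}\right]$.
The rank is now $n(\rank D_\alpha+\rank D'_\alpha)+O(1)$.
By coherence, neither slope depends on $\alpha$.
This proves~(1).

If $B-S$ is invertible, then so is its transpose $B-S^{\sfT}$.
The recurrence
$$
(B-S)s_i=(B-S^{\sfT})s_{i-1}-v,\qquad s_0=0,
$$
then iterates a permutation of the finite set $K^H$.
Hence $s_n=0$ for some $n\geq1$.
Taking $z=s_i-s_{i-1}$ on $J_i$ shows that $J_1\cup\cdots\cup J_n$ is null, a contradiction.
\end{proof}

\section{The graph of germs}\label{sec:germs}

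Let $\cB$ be a Boolean algebra of subsets of $I$ that contains the singletons.
Assume that the parity, the map $v$, and all pointwise limits of rows of $A$ are $\cB$-measurable.
For nonprincipal ultrafilters $p,q$ of $\cB$, define the parity of $p$ and $v(p)$ as limits, and put
$$
A(x,q)=A(q,x)=\lim_{y\to q}A(x,y)\wideand S(p,q)=\lim_{x\to p}A(x,q).
$$
A \emph{chart} for a finite set $H$ of nonprincipal ultrafilters consists of disjoint sets $U_p\in p$, for $p\in H$, and a linear order $\prec$ on their union $U$, with the following properties.
The parity and the label are constant on each $U_p$.
For $x\in U_p$ and $y\in U_q$, we have $A(x,q)=S(p,q)$, and also $A(x,y)=S(p,q)$ if $x\prec y$.

The cycles in the next proof are related to the chain circuits of Alecu and Lozin~\cite{AL}.

\begin{lemma}\label{lem:chart}
Every finite set $H$ of nonprincipal ultrafilters has a chart.
\end{lemma}
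\begin{proof}
Choose sets $U_p$ with all the properties that do not involve $\prec$.
For $x\in U_p$ and $y\in U_q$, draw an arc $x\to y$ if $A(x,y)\neq S(q,p)$.
If this digraph is acyclic, any linear order extending it gives a chart.
So suppose that it has a directed cycle however we shrink the sets $U_p$.

A shortest directed cycle has no further arcs among its vertices.
Suppose that its length exceeds two, and let $x\to y$ be one of its arcs, with $x\in U_p$ and $y\in U_q$.
Since $y\to x$ is not an arc, $S(p,q)=A(x,y)\neq S(q,p)$.
Then $y$ is joined to every element of $U_p$ in some direction, so the cycle meets $U_p$ at most twice.
Its length is therefore at most $2|H|$.

Choose such cycles $J_1,J_2,\ldots$ one after another.
Before each choice, shrink every $U_q$ so that it avoids the earlier cycles and so that $A(x,\cdot)=A(x,q)$ on $U_q$ for all $x$ in the earlier cycles.
A subsequence satisfies the hypotheses of Lemma~\ref{lem:homogeneous}.
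In the notation of that lemma, the nonzero entries of $B-S^{\sfT}$ correspond to the arcs of the cycle.
There is one in each row and each column, and they are units by part~(1).
This contradicts part~(2).
\end{proof}

A \emph{chain} is a linearly ordered subset of $I$, with constant parity and label, along which each function $A(\cdot,y)$ changes value at most once.

\begin{lemma}\label{lem:chains}
The set $I$ has a partition into finitely many chains.
\end{lemma}
\begin{proof}
Let $\cB$ be the power set of $I$.
By compactness, it suffices to show that every nonprincipal ultrafilter $p$ contains a chain.
Put $D_y=\{x:A(x,y)\neq A(p,y)\}$, and note that $D_y\notin p$.

For any ultrafilters $q,q'$, there are $U\in p$, $W\in q$, and $W'\in q'$ such that, for $y\in W$ and $y'\in W'$, the sets $D_y\cap U$ and $D_{y'}\cap U$ are nested and $A(\cdot,y)$ is constant on $D_y\cap U$.
Indeed, take a chart for the nonprincipal ultrafilters among $p,q,q'$.
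For $y$ in this chart, $D_y\cap U_p$ is either empty or $\{x\in U_p:x\prec y\}$.
If $q$ or $q'$ is principal at $y$, remove $D_y$ from $U_p$.

By compactness in $(q,q')$, one set $U\in p$ works for all $y,y'\in I$.
Order $U$ so that all the sets $D_y\cap U$ are initial segments.
Then $U$ is a chain.
\end{proof}

From now on, $\cB$ is generated by the intervals, that is, the convex subsets, of these chains.
A pointwise limit of rows changes value at most once along each chain, so it is measurable.
We call the nonprincipal ultrafilters of $\cB$ \emph{germs}.
They form a compact space, whose basic open and closed sets are $\widehat U=\{p:U\in p\}$ for $U\in\cB$.

Germs are defined in the same way for any linear order.
A germ is either \emph{ascending}, generated by the tails of an initial segment with no last element, or \emph{descending}, with the dual description.
Of two distinct germs of one linear order, one is \emph{lower}: it contains an interval that precedes an interval of the other.

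We always choose charts in which $U_p$ is a tail of $p$ and $\prec$ increases along the chain towards $p$.
To see that this is possible, add an arc $x\to x'$ in the proof of Lemma~\ref{lem:chart} whenever $x,x'\in U_p$ and $x'$ is closer to $p$.
If $x'\to y$ is an old arc, then $A(\cdot,y)$ changes value between $x'$ and $p$, so $x\to y$ is an old arc too.
Thus no cycle is created.

A germ $p'\in\widehat U_p$ is said to lie \emph{over} $p$.
It induces a germ of $(U,\prec)$, its \emph{height}, and it is determined by $p$ and this height.
If $p'$ and $q'$ lie over $p$ and $q$, then
\begin{equation}\label{eq:height}
S(p',q')=\begin{cases}
S(p,q)&\text{if $p'$ is lower, or the heights are equal and ascending},\\
S(q,p)&\text{if $p'$ is higher, or the heights are equal and descending}.
\end{cases}
\end{equation}

Put $\Delta(p,q)=S(q,p)-S(p,q)$.
Let $\Gamma$ be the graph on the germs in which $p$ and $q$ are adjacent if $\Delta(p,q)\neq0$.
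Adjacent germs have different parities.
By~\eqref{eq:height}, the germs $p'$ and $q'$ are adjacent exactly when they have the same height and $p$ and $q$ are adjacent.
In particular, if $H$ is connected, then every $U_p$ is cofinal in $U$, and the final segments of $U$ give a basis of neighborhoods of $H$.
A \emph{line} is a two-way infinite induced path of~$\Gamma$.

\begin{lemma}\label{lem:graph}
The following statements hold.
\begin{enumerate}
\item The function $S$ is constant near every nonadjacent pair, and every germ has finitely many neighbors.
\item For every $r$, the induced paths $(p_1,\ldots,p_r)$ form a closed set.
\item If $\Gamma$ has no line, then $A$ is a $c$-letter matrix for some $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:height}, and it shows that the neighbors of $p$ form a closed set.
This set is discrete, because in a chart for an edge $pq$ the only neighbor of $p$ over $q$ is $q$.
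Hence it is finite.

The vertices of an induced path inside a chart all have the same height.
They therefore lie over the vertices of an induced path, which gives~(2).

If there is no line, then (2) and compactness bound the length of induced paths.
By~(1), every component of $\Gamma$ is finite.
Take a chart $U$ for a component.
By (1) and compactness, it has a final segment $U'$ such that no germ of $\widehat{U'}$ has a neighbor outside $\widehat U$.
Neighbors in $\widehat U$ have equal heights, so $\widehat{U'}$ is a union of components.
Finitely many such sets $U'$ and finitely many singletons cover $I$.
Taking differences, we partition $I$ into finitely many members of $\cB$, each inducing a letter matrix, with no edge of $\Gamma$ between different parts.
Any two ultrafilters on different parts, principal or not, contain sets between which $A$ is constant.
By compactness, we can refine the letters so that they determine the entries between different parts.
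It remains to concatenate the orders of the parts.
\end{proof}

Every sequence $h_1,h_2,\ldots$ of germs, with repetitions allowed, is \emph{realized} by distinct elements $x_1,x_2,\ldots$ of $I$, in the sense that
$$
v(x_i)=v(h_i)\wideand A(x_i,x_j)=S(h_i,h_j)\quad(i<j),
$$
provided that only finitely many different germs occur.
One simply chooses each $x_j$ close enough to $h_j$.
Repeating a finite list of germs and applying Lemma~\ref{lem:homogeneous}(1), we obtain that
\begin{equation}\label{eq:unit}
\text{every subdeterminant of $\Delta$ is zero or a unit of $R$.}
\end{equation}

\section{Moves on a line}\label{sec:moves}

Let $H$ be a finite set of germs.
A \emph{state} is a map $a\colon H\to K$.
The \emph{move} at $h\in H$ with \emph{amount} $\gamma\in K$ replaces $a$ by $a+\Delta(\cdot,h)\gamma$.
It is \emph{legal} if $a(h)=0$, and it is then undone by a legal move with amount $-\gamma$.
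The \emph{total} of a sequence of moves is the map $H\to K$ that sums the amounts at each germ.
A map $z\colon H\to K$ is \emph{neutral} if $\sum_hv(h)z(h)^{\sfT}=0$.
Its \emph{bottom state} is $v+Sz$, and its \emph{top state} is $v+S^{\sfT}z=v+Sz+\Delta z$.

\begin{lemma}\label{lem:play}
If $z$ is neutral, then no nonempty legal sequence with total $z$ starts at the bottom state of $z$.
\end{lemma}
\begin{proof}
Let the moves be at $h_1,\ldots,h_n$, with amounts $\gamma_1,\ldots,\gamma_n$, and realize these germs by $x_1,\ldots,x_n$.
The value at $h_j$ just before move $j$ is
\begin{equation}\label{eq:value}
v(x_j)+\sum_iA(x_j,x_i)\gamma_i .
\end{equation}
If all moves were legal, $\{x_1,\ldots,x_n\}$ would be null.
\end{proof}

Lemma~\ref{lem:play} is preserved by two operations.
We may \emph{rescale} a germ, multiplying its label and its row and column of $S$ by a unit.
We may also transpose $S$ on one component of $\Gamma[H]$.
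This exchanges the bottom and top states on that component and reverses the order of its moves.

We index an induced path by consecutive integers, with even germs in even positions, and rescale it so that $\Delta(i,i+1)=1$.
For a path on the positions $i_0<i<i_1$, a \emph{walk} is a sequence $b=(b_{i_0},\ldots,b_{i_1})$ in $K$.
We view it as a walk in the complete bipartite graph $\cK$ on an even and an odd copy of $K$.
It \emph{describes} the state
$$
a(i)=b_{i+1}-b_{i-1}.
$$
A move at $i$ adds its amount to $b_i$, and it is legal exactly when $b$ backtracks at $i$.
Let $b(z)$ be the walk that begins with two zeros and describes the bottom state of $z$.
If $z$ is supported on the path, then $b(z)+z$ describes its top state.

The \emph{reduced length} of a walk is its length after all backtracks have been cancelled.
Homotopies of walks fix both ends.
A backtrack can be pushed forward by the legal moves
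$$
(u,s,u,s')\to(u,s',u,s')\to(u,s',u',s').
$$
Hence any walk can be turned into its reduced walk followed by arbitrary backtracks at the last vertex.
So homotopic walks of equal length are joined by legal moves.
This observation is familiar from graph recoloring~\cite{Wrochna}.

For even $y$, call $u_y=b_y$ the \emph{potential} and $f_y=b_{y+1}-b_{y-1}$ the \emph{flow} at $y$.
Let $\Phi$ be the free product of copies of $(K,+)$ indexed by $K$, and let $g(u,f)$ be the element $f$ of copy $u$.
The \emph{word} of a walk with odd ends is $\prod_yg(u_y,f_y)\in\Phi$.
Two such walks with the same start are homotopic if and only if their words are equal.
The fundamental group $\pi$ of $\cK$ is thus the group of words with total flow zero.

Let $Q$ be a line and $T$ a finite set of germs outside $Q$.
A \emph{window} is a finite subpath of $Q$ that contains all neighbors of $T$ on $Q$.
A state on a window and $T$ is given by a walk $b$ and the \emph{registers}
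$$
\mu_t=a(t)-\sum_i\Delta(t,i)b_i\qquad(t\in T).
$$
Moves on $Q$ do not change the registers.
For fixed $\mu$, call two homotopy classes \emph{equivalent} if, in some window, they have representatives $b,b'$ such that a legal sequence from $(b,\mu)$ has total $b'-b$ on the window and total zero on $T$.
Such a sequence remains legal when $b$ is extended at either end.
Hence it exists for all representatives in all large enough windows.
It also follows that equivalence is an equivalence relation compatible with concatenation, so it is determined by a normal subgroup $N(T,\mu)$ of $\pi$.

Let $\kappa$ be the exponent of $(K,+)$.
Two walks are \emph{homologous} if they have the same ends and traverse each edge the same signed number of times modulo $\kappa$.
Call $T$ \emph{wild} if, for every $\mu$, homologous walks are equivalent.
This holds if each $\pi/N(T,\mu)$ is abelian of exponent dividing $\kappa$.

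\begin{lemma}\label{lem:wild}
No line has a wild set.
\end{lemma}
\begin{proof}
Suppose that $T$ is wild for $Q$.
Choose an even $\ell$ such that every walk is homologous to one of length at most $\ell$.
Choose $\rho\geq\ell+2$ such that, for every $\mu$, any two homologous walks on $[-\rho,\rho]$ of reduced length at most $\ell+2$ are joined by a legal sequence with total zero on $T$.

Consider a walk of even length on $[-\rho,n]$ with at least $\rho$ disjoint backtracks.
Its reduced length is at most $n-\rho$.
If it exceeds $\ell$, move the first $\ell+2$ steps of the reduced walk into $[-\rho,\rho]$ and the other steps into $[\rho,n]$.
Then replace the first part by a homologous walk of smaller reduced length.
Repeating this, we reach reduced length at most $\ell$.
Therefore any two homologous walks of this kind are joined by a legal sequence with total zero on $T$.
We can make this sequence nonempty by adding a move with amount zero at a backtrack.
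By Lemma~\ref{lem:play}, it now suffices to find a neutral $z$ such that $b(z)$ and $b(z)+z$ are homologous and each has $\rho$ disjoint backtracks.

We take $z$ supported on even positions.
The odd entries of $b(z)$ are then those of $b(0)$, and the even entries have the form
$$
b(z)_y=b(0)_y+\sum_{y'}\widetilde S(y,y')z(y'),
$$
where $\widetilde S$ does not depend on $n$.
By compactness and Lemma~\ref{lem:graph}(2), infinitely many edges $(y,y+1)$ with $y>0$ even lie over one edge in a chart.
By Ramsey's theorem, we can choose such positions $y_1<y_2<\cdots$, at least four apart and with strictly monotone heights, so that the following hold.
The scaling factors and labels at $y_i$ and $y_i+1$, and the entries of $b(0)$ at $y_i-1,y_i,y_i+1$, do not depend on $i$.
The value $\widetilde S(y_i,y_j)$ depends only on the sign of $i-j$.
By~\eqref{eq:height} and~\eqref{eq:unit}, $S(y_i+1,y_j)$ takes one value for $i<j$ and another for $i>j$, and their difference is a unit.

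Take $\kappa$ consecutive groups of $\rho+2$ indices, and take $n$ beyond all their positions.
In each group, put $z=\gamma$ at the first $y_i$ and $z=-\gamma$ at the last.
Then $z$ is neutral.
For a suitable $\gamma$, the bottom and top states vanish at $y_i+1$ for every inner index $i$ of a group.
Each group contributes the same signed edge counts to the difference between $b(z)+z$ and $b(z)$.
Since there are $\kappa$ groups, the two walks are homologous.
\end{proof}

\begin{lemma}\label{lem:neighbors}
Let $Q$ be a line, and let $t\notin Q$ have the neighbors $y_1<\cdots<y_r$ on $Q$, where $r\geq1$.
\begin{enumerate}
\item Either $r=1$, or $r=2$ and $y_2=y_1+2$.
\item Let $t'\notin Q$ and $y\in Q$ have the parity opposite to $t$, and let $s\in R$.
If $\Delta(\cdot,t')=s\Delta(\cdot,y)$ on $Q$, then $\Delta(t,t')=s\Delta(t,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, let $t$ be odd.
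Put $c_j=\Delta(t,y_j)$; these are units.
We show that a failure of (1) makes $T=\{t\}$ wild and that a failure of (2) makes $T=\{t,t'\}$ wild.
Fix the registers.
In both cases, translating the odd entries of a walk changes neither the state nor the registers.
Hence equivalence depends only on words and defines a quotient $G$ of $\Phi$.
We must show that the image of $\pi$ in $G$ is abelian of exponent dividing $\kappa$.

Call $u\in K^r$ \emph{admissible} if $\sum_jc_ju_j=-\mu_t$.
In a large window, we can place any prefix of a word to the left of $y_1$ and the rest to the right of $y_r$, with zero flows in between and potential $u_j$ at $y_j$.
For admissible $u$, the move at $t$ with amount $-f$ is then legal.
It inserts
$$
w(u,f)=g(u_1,c_1f)\cdots g(u_r,c_rf)
$$
into the word.
After further moves on $Q$, the opposite move deletes $w(u',f)$ at any place and for any admissible $u'$.
So, in $G$, the element $w(u,f)$ is central and does not depend on the admissible vector $u$.

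Suppose that $r=2$ and $y_2>y_1+2$.
Any generator $g$ can be placed between $y_1$ and $y_2$ during the insertion.
This gives $g(u_1,c_1f)\,g\,g(u_2,c_2f)=g\,w(u,f)$ in $G$.
Since $u_1$ and $f$ are arbitrary, $G$ is abelian, and its generators have order dividing $\kappa$.

Suppose that $r\geq3$, and put $g_j(u,f)=g(u/c_j,c_jf)$.
Fixing $u_3,\ldots,u_r$ shows that $g_1(u,f)g_2(u',f)$ depends only on $u+u'$ and $f$.
Hence
$$
h(u,f)\coloneqq g_1(0,f)^{-1}g_1(u,f)=g_2(u,f)g_2(0,f)^{-1}
$$
satisfies $h(u+u',f)=h(u,f)h(u',f)$.
Since $g_1$ is additive in $f$, we also have
\begin{equation}\label{eq:conjugate}
h(u,f+f')h(u,f')^{-1}=g_1(0,f')^{-1}h(u,f)g_1(0,f').
\end{equation}
The right side is a homomorphism in $u$.
Expanding the left side at $u+u'$ shows that $h(u',f+f')$ commutes with $h(u,f')$.
Thus the elements $h(u,f)$ generate an abelian group of exponent dividing $\kappa$.
Together with the elements $g_1(0,f)$ they generate $G$, so this group is normal by~\eqref{eq:conjugate}.
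The words $g(0,f)^{-1}g(u,f)$ normally generate $\pi$ in $\Phi$, so it is the image of $\pi$.
This proves~(1).

For (2), suppose that $\varepsilon=\Delta(t,t')-s\Delta(t,y)$ is nonzero.
It is a unit by~\eqref{eq:unit}.
We have $a(t')=\mu_{t'}+sf_y$.
A move at $t$ with amount $\gamma$ subtracts $\varepsilon\gamma$ from $\mu_{t'}$.
A move at $t'$ with amount $\gamma$ adds $s\gamma$ to the potential at $y$ and adds $\varepsilon\gamma$ to $\mu_t$.
First use a move at $t$ to make $\mu_{t'}=0$, inserting a factor at the right end of the word.
Then arrange that $f_y=0$, and use a move at $t'$ to give $\mu_t$ any value without changing the word.
Now insert and delete $w(u,f)$ as before.
Finally, restore $\mu_t$ by a move at $t'$ and delete the first factor.
The total on $T$ is zero.
Hence $w(u,f)$ is central for every $u\in K^r$.
Varying $u_1$ shows that all elements $g(u_1,f)g(0,f)^{-1}$ are central.
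They have order dividing $\kappa$ and generate the image of $\pi$.
\end{proof}

Call $t\notin Q$ \emph{skew} for $Q$ if $\sum_{i\in Q}\Delta(t,i)\neq0$.
By Lemma~\ref{lem:neighbors}(1) and~\eqref{eq:unit}, this sum is then a unit.
The \emph{area} of a walk is an element of $K\otimes_\Z K$: a step from an even vertex $u$ to an odd vertex $s$ contributes $u\otimes s$, and the reverse step contributes $-u\otimes s$.
Homologous walks have equal areas.

\begin{lemma}\label{lem:area}
Let $t$ be an odd skew germ for a line, and let $t'$ be an even skew germ for a possibly different line.
For all registers, $N(\{t\},\mu)N(\{t'\},\mu')$ contains every element of $\pi$ with area zero.
In particular, no line has skew germs of both parities.
\end{lemma}
\begin{proof}
With the notation of the preceding proof, put $u_0=-\mu/\sum_jc_j$.
The constant vector $u_0$ is admissible, so $g(u_0,f)$ is central for all $f$.
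Define $s_0$ in the same way for $t'$.
The closed walks
$$
x(u,f)=(s_0,\ u_0,\ s_0+f,\ u_0+u,\ s_0)
$$
generate $\pi$.
The word of $x(u,f)$ is $g(u_0,f)g(u_0+u,-f)$, so $x(u,f)$ is a homomorphism in $f$ modulo $N(\{t\},\mu)$.
Exchanging the parities replaces $x(u,f)$ by its inverse, and shows that it is a homomorphism in $u$ modulo $N(\{t'\},\mu')$.

Work modulo both subgroups.
Expanding $x(u+u',f+f')$ in the two possible orders shows that the generators commute.
Hence $u\otimes f\mapsto x(u,f)^{-1}$ defines a homomorphism on $K\otimes_\Z K$.
The area of $x(u,f)$ is $-u\otimes f$, so the quotient map factors through the area.
The last claim follows from Lemma~\ref{lem:wild}.
\end{proof}

To use skew germs on two different lines, we need walks of bounded reduced length.

\begin{lemma}\label{lem:short}
There is an integer $\ell$ with the following property.
Take a finite induced path, with $S$ possibly transposed on it, and two of its positions.
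Then there is a neutral $z$ on the path such that $b(z)$ and $b(z)+z$ have the same area, and such that $b(z)$ and the three parts into which the two positions cut $b(z)+z$ have reduced length at most $\ell$.
\end{lemma}
\begin{proof}
Call these four walks the \emph{pieces}.
Among the neutral maps with equal areas, which include $z=0$, choose $z$ to minimize the sum of the reduced lengths of the pieces.
Suppose that some piece has large reduced length $r$.

By legal moves at its inner positions, turn each piece into its reduced walk followed by backtracks.
Then add a move with amount zero at the tip of each of these backtracks.
Form one sequence with total $z$ as follows.
Begin with the moves for $b(z)$.
Continue with one move at every position, not necessarily legal; call this part $Y$.
End by undoing the moves for the other three pieces in reverse order.
Let $J$ be the set of moves outside $Y$.

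Now vary the amounts on $J\cup Y$, always starting at the bottom state of the new total.
As long as the moves in $J$ remain legal, the backtracks at the tips remain, so no piece increases in reduced length.
For each of the first $r-1$ inner positions of the long piece, insert a \emph{test} move with amount zero.
Put the tests just before $Y$ if the long piece is $b(z)$, and just after $Y$ otherwise.
If a test is also legal, the long piece decreases in reduced length.

Let $X$ be the set of tests, and let $A'$ be the symmetric matrix of the whole sequence, with entries $S(h_i,h_j)$ for $i<j$.
Up to rescaling it is a submatrix of $A$, so it is $d$-coherent.
We consider its rows on the columns $J\cup Y$.
In the first component, let $(\phi,\psi)$ and $(\phi',\psi')$ be two linear relations among the rows $X$ and $J$.
Evaluate the first relation on the vector that is $\psi'$ on $J$ and $\phi'$ on the copies of the tested positions in $Y$.
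This gives
$$
\phi^{\sfT}S'\phi'+\phi^{\sfT}A'[X,J]\psi'+\psi^{\sfT}A'[J,X]\phi'+\psi^{\sfT}A'[J]\psi'=0,
$$
where $S'$ is $S$ or $S^{\sfT}$ on the tested positions.
Exchanging the relations and subtracting gives $\phi^{\sfT}\Delta\phi'=0$.
On a path with $r-1$ vertices, $\Delta$ has rank at least $r-2$.
So the vectors $\phi$ form a space of dimension at most $r/2$, and at least $r/2-1$ test rows are independent modulo the rows $J$.

By coherence, after discarding at most $2d+k$ of these rows for each component, we obtain a set $X'$ of test rows that is independent in every component modulo the rows $J$ and the $k$ rows of labels.
By~\eqref{eq:value}, for each $x\in X'$ there is a change of amounts that makes $x$ legal, keeps the total neutral, and does not affect the values at $J\cup X'-\{x\}$.

Apply the sum of these changes over a set $W\subseteq X'$.
The difference of the two areas becomes
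$$
\sum_{x\in W}\omega_x+\sum_{\{x,x'\}\subseteq W,\ x\neq x'}\omega_{xx'}
$$
for some fixed elements $\omega_x,\omega_{xx'}$ of $K\otimes_\Z K$.
If $r$ is large in terms of $R$, $k$, and $d$, Ramsey's theorem gives a set $W$ of size $2\kappa$ on which $\omega_x$ and $\omega_{xx'}$ are constant.
Both sums then vanish.
This contradicts the choice of $z$.
\end{proof}

\section{The levels}\label{sec:levels}

Assume that $\Gamma$ has a line.
By Lemma~\ref{lem:graph}(2), the lines, viewed as sequences, form a compact set.
Zorn's lemma gives a minimal closed set $Z$ of germs that contains a line.
By minimality, every line in $Z$ is dense in $Z$, and every germ of $Z$ lies on a line in $Z$.
Call a subset of $Z$ \emph{thin} if the functions $\Delta(\cdot,p)$ on $Z$, for $p$ in the subset, are unit multiples of each other.

\begin{lemma}\label{lem:levels}
Each component $C$ of $\Gamma[Z]$ has a partition into finite nonempty \emph{levels} $L_i$, $i\in\Z$, such that two germs are adjacent exactly when they lie in consecutive levels.
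A level that is not thin contains a skew germ for each line in $C$.
Either all even levels of $C$ are thin, or all odd levels are thin.
\end{lemma}
\begin{proof}
Let $Q$ be a line in $C$.
By Lemma~\ref{lem:neighbors}(2) with $s=0$, and since $C$ is connected, every germ of $C$ has a neighbor on $Q$.
If $t'\in C-Q$ is not skew, Lemma~\ref{lem:neighbors}(1) shows that $\Delta(\cdot,t')=s\Delta(\cdot,y)$ on $Q$ for a unit $s$ and a vertex $y$ of $Q$.
By Lemma~\ref{lem:neighbors}(2), this equality holds on $Z$.

By Lemma~\ref{lem:area} and symmetry, we may assume that no even germ is skew.
The even germs then form thin sets $L_y$, one for each even $y\in Q$.
An odd germ is adjacent to exactly one of these sets or to two consecutive ones.
The first case is impossible, because the germ lies on a line in $C$, and two vertices of a line cannot have the same neighbors.
This defines the odd levels.
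Every line in $C$ meets each level once, and the first paragraph applied to that line gives the claim about skew germs.
\end{proof}

\begin{lemma}\label{lem:crossings}
Let $P$ be a line in $Z$, let $L_i$ be the levels of a component of $\Gamma[Z]$, and let $\rho\geq1$.
There are arbitrarily small charts $U$ for $L_{-\rho}\cup\cdots\cup L_\rho$ with the following properties.
\begin{enumerate}
\item The vertices of $P$ in $\widehat U$ are partitioned into subpaths $\sigma=(\sigma_{-\rho},\ldots,\sigma_\rho)$, called \emph{crossings}, with $\sigma_i$ over a germ of $L_i$.
Each crossing has constant height, and different crossings have different heights.
\item If $p'$ lies over $p\in L_i$ with $|i|<\rho$, and $q\in Z-\widehat U$, then $S(p',q)=S(q,p')=S(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a chart $V$ for the levels with $|i|\leq\rho+2$.
By Lemma~\ref{lem:graph}(1) and compactness, for every small enough final segment $V'$, the equalities in (2) hold when $p'\in\widehat{V'}$, $|i|\leq\rho+1$, and $q\in Z-\widehat V$.
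Let $U$ be the part of $V'$ that belongs to the levels with $|i|\leq\rho$.
In the situation of~(2), a germ $q\in\widehat V-\widehat U$ is either lower than all of $\widehat U$ or lies over a germ not adjacent to $p$.
So (2) follows from~\eqref{eq:height}.

Follow $P$ in both directions from a vertex in $\widehat U$.
It stays in $\widehat V$, at constant height, until it lies over $L_{\pm(\rho+2)}$.
This subpath lies over an induced path with at least five vertices, which cannot meet a level twice.
Thus it runs through all the levels, and contains a crossing.
If two crossings $\sigma,\sigma'$ have the same height, then $\sigma_0$ is adjacent to $\sigma'_{-1}$ and $\sigma'_1$.
Since $P$ is induced, they coincide.
\end{proof}

\begin{proposition}\label{prop:thin}
Either the even levels of all components of $\Gamma[Z]$ are thin, or the odd levels of all components are thin.
\end{proposition}
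\begin{proof}
Suppose that the odd level $L_1$ of a component $C$ is not thin, and that some even level of a component $C'$ is not thin.
By Lemma~\ref{lem:levels}, $C\neq C'$.
Choose a line $P$ in $C'$ and an even germ $t'\in C'$ that is skew for it.

Let $\ell$ be as in Lemma~\ref{lem:short}.
Consider walks $b,\beta_1,\beta_2,\beta_3$ of reduced length at most $\ell$ such that $b$ and $\beta_1\beta_2\beta_3$ have the same ends and the same area.
Consider also an odd skew germ $t$ with neighbors in positions $0$ and $2$, and any registers.
By Lemma~\ref{lem:area}, there is a walk $\beta_2^*$ such that
\begin{equation}\label{eq:two}
\beta_2\text{ is equivalent to }\beta_2^*\text{ for }t,\qquad
b\text{ is equivalent to }\beta_1\beta_2^*\beta_3\text{ for }t'.
\end{equation}
There are finitely many possibilities for the homotopy classes, the registers, and the two nonzero entries of $\Delta$ that attach each skew germ to its line.
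So we can fix $\rho>\ell+2$ such that the first equivalence can always be carried out on $[-\rho,\rho]$, and the second in any window that extends $\rho$ positions beyond the neighbors of $t'$.

Apply Lemma~\ref{lem:crossings} to $P$ and $C$, with $t'\notin\widehat U$.
Since $P$ is dense, it has a crossing.
Choose a window $P_0\subseteq P$ as above that contains a crossing and contains every crossing it meets.
Let $\sigma$ be the highest crossing in $P_0$, and let $\sigma_i$ lie over $\tau_i\in L_i$.
Choose $t\in L_1$ skew for a line through $\tau$.
We work with the set
$$
H=P_0\cup\{t'\}\cup\{\tau_i:|i|<\rho\}\cup\{t\}.
$$
If the height of $\sigma$ is descending, transpose $S$ on $P_0\cup\{t'\}$.
Since $\sigma$ is lower than $\tau$, equation~\eqref{eq:height} and Lemma~\ref{lem:crossings}(2) give
\begin{equation}\label{eq:seam}
\begin{gathered}
S(q,\tau_i)=S(\tau_i,q)=S(q,\sigma_i),\qquad S(\tau_j,\tau_i)=S(\sigma_j,\sigma_i),\\
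S(\tau_i,t)=S(\sigma_i,t),\qquad v(\tau_i)=v(\sigma_i),
\end{gathered}
\end{equation}
for $|i|,|j|<\rho$ and $q\in P_0\cup\{t'\}$.
Index and rescale $P_0$ with $\sigma_i$ in position $i$.
Rescale $\tau_i$ by the same factor as $\sigma_i$, which preserves~\eqref{eq:seam}.

Apply Lemma~\ref{lem:short} to $P_0$ and the positions $\pm\rho$.
We obtain $z$, and we write $b=b(z)$ and $b+z=\beta_1\beta_2\beta_3$.
Read the register of $t'$ from $b$ and the bottom state of $z$.
Read the register of $t$ from $\beta_2$, placed on $\tau$, and the value of the top state of $z$ at $t$.
Choose $\beta_2^*$ on $[-\rho,\rho]$ as in~\eqref{eq:two}, and put $w=\beta_2-\beta_2^*$.

Let $z^*$ be $z-w$ on $P_0$, $w$ on $\tau$, and zero at $t$ and $t'$.
By~\eqref{eq:seam}, $z^*$ is neutral and has the same bottom state as $z$ on $P_0\cup\{t'\}$.
Its top state on $\tau$ is described by $\beta_2$, and agrees with that of $z$ at $t$.
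The second equivalence in~\eqref{eq:two} gives a legal sequence on $P_0\cup\{t'\}$ that starts at the bottom state and has total $z-w$.
The first gives a legal sequence on the other component that starts at the top state and has total $-w$.
Its reversal starts at the bottom state and has total $w$.
Since $b$ has a backtrack, we may assume that the combined sequence is nonempty.
This contradicts Lemma~\ref{lem:play}.
\end{proof}

\section{The bands}\label{sec:bands}

By symmetry, we may assume that all even levels are thin.
Fix a line $P$ in $Z$, and let $P_n$ be a subpath with $n$ even and $n-1$ odd vertices.
Each even vertex $y$ of $P_n$ has two \emph{ends} $y^-$ and $y^+$, to which we attach the functions
$$
y^-(x)=S(y,x)\wideand y^+(x)=S(x,y)
$$
of the odd vertices $x$.
The ends $y^-$ form the \emph{bottom row} and the ends $y^+$ form the \emph{top row}.
Since $y^--y^+=\Delta(\cdot,y)$, the ends span all functions on the odd vertices of $P_n$.
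A \emph{band} is a sequence of pairs of ends $(e_1,e'_1),\ldots,(e_r,e'_r)$ such that $e_1,\ldots,e_r$ are consecutive in a row, in either direction, and so are $e'_1,\ldots,e'_r$.

\begin{lemma}\label{lem:bands}
There are an integer $c$ and a finitely generated $R$-module $\Lambda$ of functions on the odd vertices of $P$ such that the following holds for every $n$.
All but at most $c$ ends can be matched in pairs $(e,e')$ that form at most $c$ bands.
For each pair there is a unit $\lambda$ such that $e'-\lambda e$ agrees on $P_n$ with a member of~$\Lambda$.
\end{lemma}
\begin{proof}
The statement is invariant under rescaling, so we use the original $S$.
By compactness, there are finitely many charts as in Lemma~\ref{lem:crossings}, with $\rho=3$, such that every even germ of $Z$ lies over $L_0$ in one of them.
Let $\Lambda$ be generated by the functions $S(\cdot,p)$ for $p\in L_{-2}\cup L_0\cup L_2$ in these charts.

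Let $\sigma$ be a crossing in one of the charts, let $i\in\{-2,0,2\}$, and let $\sigma_i$ lie over $p$.
Put $\delta_p(x)=\Delta(q,p)$ if $x$ lies over $q$, and $\delta_p(x)=0$ outside the chart.
Subtract $S(\cdot,p)$ from the two ends of $\sigma_i$.
By~\eqref{eq:height} and Lemma~\ref{lem:crossings}(2), one end becomes $\delta_p$ on the germs higher than $\sigma$ and zero elsewhere.
The other becomes $\delta_p$ on the germs not lower than $\sigma$ and zero elsewhere.
Which of them is in the top row depends on $\sigma$ but not on $i$.

Let $\sigma'$ be the next higher crossing that meets $P_n$.
Since $L_i$ is thin, the first end of $\sigma_i$ and the second end of $\sigma'_i$ are unit multiples of each other on $P_n$, modulo $\Lambda$.
In each chart, at most two crossings meet $P_n$ without being contained in it.
Hence every end $e$, with boundedly many exceptions, has a \emph{partner} $e'\neq e$ that is a unit multiple of it modulo $\Lambda$.
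Moreover, each of the two ends next to $e$ is related in this way to a different end that is next to $e'$.

Now work in the first component of $R$, and sort the $2n$ ends into classes modulo $\Lambda$ and nonzero scalars.
Since the ends span, there are at least $n-O(1)$ nonzero classes.
Only $O(1)$ classes are singletons.
Therefore all but $O(1)$ ends lie in classes of size exactly two in which both members have partners.
These classes are our pairs.

If two consecutive ends are matched, their mates are consecutive.
The unmatched ends cut the rows into boundedly many runs, and the matching maps each run onto a run.
A run that is mapped to itself is reversed, and we cut it in the middle.
This gives the bands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:letter}]
By Lemmas~\ref{lem:infinite} and~\ref{lem:graph}(3), it suffices to derive a contradiction from the line $P$.
Give both ends of $y$ the potential and the flow of $b(0)$ at $y$.
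We call these values \emph{standard}.
With standard values, the two rows spell the same word in $\Phi$.

Put $\operatorname{sgn}(y^\pm)=\pm1$.
For a pair $j=(e,e')$ with unit $\lambda$, a \emph{change} $(\eta_j,\phi_j)\in K^2$ adds $\eta_j$ and $\phi_j$ to the potential and the flow at $e$.
It adds
$$
-\operatorname{sgn}(e)\operatorname{sgn}(e')\lambda^{-1}\eta_j\wideand\lambda\phi_j
$$
to the potential and the flow at $e'$.
We claim that there are a finite abelian group $\Theta$, independent of $n$, and homomorphisms $\theta_j\colon K^2\to\Theta$ with the following property.
If $\sum_j\theta_j(\eta_j,\phi_j)=0$, then there are a neutral $z$ and a walk $b$ describing its bottom state such that the changed rows give the potentials and flows of $b$ and $b+z$.

Write $\delta u_e$ for the change of potential at $e$, and put $z(y)=\delta u_{y^+}-\delta u_{y^-}$ for even $y$.
The new bottom potentials describe the bottom state at an odd vertex $x$ exactly when $\sum_yS(x,y)z(y)=\sum_y\Delta(x,y)\delta u_{y^-}$.
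This says that
$$
\sum_e\operatorname{sgn}(e)\,e(x)\,\delta u_e=0 .
$$
Pair $j$ contributes a function from $\Lambda$ times $\eta_j$.
So boundedly many linear equations on the $\eta_j$ ensure this for all $x$.
Boundedly many more make $z$ neutral on the even vertices.

For the flows, we need $z$ on the odd vertices such that the change of flow at each end $e$ is $\sum_xe(x)z(x)$.
Consider the $R$-valued vectors on the odd vertices that are orthogonal to $\Lambda$, to the unmatched ends, and to the $k$ rows of labels.
In each component they form a space of dimension $n-O(1)$.
Since the ends span, such a vector is determined by its products with the first ends of the pairs.
There are at most $n$ pairs, so the possible tuples of products form a subspace of bounded codimension.
Hence boundedly many linear equations on the $\phi_j$ give the required $z$, and it is neutral on the odd vertices.
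This proves the claim.

The \emph{idle} change of a pair $(e,e')$ is the one that makes the flow at $e$ and the potential at $e'$ zero.
The \emph{weight} of the pair is the element of $\Theta\times K$ formed by the image of the idle change under $\theta_j$ and the resulting flow at $e'$.
The \emph{type} of a pair consists of its standard values, its weight, and the sum of the weights of the preceding pairs in its band.
The \emph{shape} of $P_n$ records the order and direction in which the unmatched ends and the two sides of each band occur in the rows.
It also records the standard values of the unmatched ends and the total weight of each band.

There are finitely many types and shapes.
By Higman's lemma, there are $n<n'$ with the same shape such that, for each band, its sequence of types in $P_n$ is a subsequence of its sequence of types in $P_{n'}$.
In $P_{n'}$, apply the idle change to every pair outside these subsequences.
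There is at least one such pair.

Each maximal run of idle pairs in a band has total weight zero, because the types and the shape record the partial sums.
So the claim applies.
Such a run also spells the identity of $\Phi$ on both sides.
On one side all its flows are zero, and on the other all its potentials are zero and its flows sum to zero.
The words of $b$ and $b+z$ are therefore the two standard words of $P_n$, which are equal.
Hence $b$ and $b+z$ are joined by legal moves.
One of them has a zero flow, so the sequence can be taken nonempty.
This contradicts Lemma~\ref{lem:play}.
\end{proof}

\section{The excluded minors}\label{sec:proof}

We refer to~\cite{Oxley} for matroid terminology.
Let $M$ be a matroid on $E$ with a reduced representation $[I\mid D]$ for the basis $B$.
Its \emph{matrix at $B$} is $A=\left[\begin{smallmatrix}0&D\\ D^{\sfT}&0\end{smallmatrix}\right]$, indexed by $E$, with the elements of $B$ even and the others odd.
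For $J\subseteq E$, we have
\begin{equation}\label{eq:rank}
\begin{gathered}
r(B\triangle J)=|B-J|+\tfrac12\rank A[J],\\
r(J)+r(E-J)-r(E)=\rank A[J,E-J].
\end{gathered}
\end{equation}
The set $B\triangle J$ is a basis exactly when $A[J]$ is nonsingular.
If $A$ is a $c$-letter matrix, the second formula shows that $M$ has path-width at most $c$.
We say that $B$ \emph{displays} a minor $N$ if the bases of $N$ are the sets $Y\subseteq E(N)$ for which $Y\cup(B-E(N))$ is a basis of $M$.
Every minor is displayed by some basis.

\begin{lemma}\label{lem:exchange}
Let $T\subseteq E$ and $C=B-T$, and label each $x\in E-T$ by the column $A[T,\{x\}]$.
If $J\subseteq E-T$ is null, then
$$
\rank A[J\cup Y]=\rank A[J]+\rank A[Y]\qquad(Y\subseteq T),
$$
and $(M/(C\triangle J))|T=(M/C)|T$.
In particular, $(M/C)|T$ is a minor of both $M\setminus x$ and $M/x$ for every $x\in J$.
\end{lemma}
\begin{proof}
By~\eqref{eq:null}, some matrix $W$ satisfies $A[J,Y]+A[J]W=0$ and $A[Y,J]W=0$.
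The corresponding column and row operations turn $A[J\cup Y]$ into $A[J]\oplus A[Y]$.
By~\eqref{eq:rank}, the difference $r(B\triangle(J\cup Y))-r(B\triangle Y)$ does not depend on $Y$.
So the two minors have the same rank function.
\end{proof}

The next lemma is a finite-state argument of the kind commonly used for matroids of bounded width; compare~\cite{GW}.

\begin{lemma}\label{lem:pump}
For all $R$, $c$, and $k$, there is an integer $c'$ with the following property.
Let $A$ be a $c$-letter matrix over $R$ on a finite set $E$, and let $T\subseteq E$ with $|T|\leq k$.
Every $J\subseteq E-T$ with $|J|\geq c'$ has a proper subset $J'$, with $|J-J'|\leq c'$, such that for all $Y\subseteq T$ and all $\alpha$ the matrix $A_\alpha[Y\cup J']$ is singular if and only if $A_\alpha[Y\cup J]$ is singular.
\end{lemma}
\begin{proof}
Using more letters, we may assume that $T$ comes first in the order.
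Singularity of a principal submatrix of $A_\alpha$ is recognized by a nondeterministic finite automaton that reads its letters.
The automaton guesses the entries of a nonzero kernel vector one by one.
For each letter, it stores the sum of the entries already guessed and a guess for the sum of those to come.
These sums suffice to check the equation of the current row.

Make the automaton deterministic, and run one copy for each $Y$ and $\alpha$ on $J$.
Let $c'$ bound the number of joint states.
Two of the first $c'+1$ prefixes of $J$ give the same joint state, and we delete the elements between them.
\end{proof}

\begin{proposition}\label{prop:intertwine}
Let $\cF$ be a finite family of finite fields, and let $N_1,N_2$ be matroids.
Let $M$ be minor-minimal with both an $N_1$-minor and an $N_2$-minor, and suppose that each proper minor of $M$ is representable over a member of $\cF$.
Then $|E(M)|$ is bounded in terms of $\cF$, $|E(N_1)|$, and $|E(N_2)|$.
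\end{proposition}
\begin{proof}
Regard $N_1$ and $N_2$ as minors of $M$.
We may assume that some element $a$ lies in neither.
By minimality, we can name $M\setminus a$ and $M/a$ as $M_1$ and $M_2$ so that $N_\alpha$ is a minor of $M_\alpha$.
Let $B_1$ be a basis of $M_1$ that displays $N_1$.
The matroid $M_2$ has a basis $B_2$ with $|B_1\triangle B_2|\leq1$.
Put
$$
T=E(N_1)\cup E(N_2)\cup(B_1\triangle B_2)\wideand I=E(M_1)-T.
$$
Let $A_\alpha$ be a matrix of $M_\alpha$ at $B_\alpha$ over a member of $\cF$, and put $A=(A_1,A_2)$.
The rank functions of $M_1$ and $M_2$ differ by at most one.
By~\eqref{eq:rank}, $A[I]$ is $6$-coherent.
Label it as in Lemma~\ref{lem:exchange}.

If $x$ lies in a null set, then $M\setminus x$ and $M/x$ both have $N_1$ as a minor.
One of them also has $N_2$ as a minor, contrary to minimality.
So there is no null set.
By Theorem~\ref{thm:letter}, $A[I]$ is a letter matrix with boundedly many letters, and hence so is $A$.

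Choose $Y\subseteq T$ and $J\subseteq I$ such that the basis $B_2\triangle(Y\cup J)$ of $M_2$ displays $N_2$.
An element of $I-J$ would be deleted for both $N_1$ and $N_2$, or contracted for both.
By minimality, every such choice has $J=I$.
If $I$ were large, Lemma~\ref{lem:pump} would give a proper subset $J'$ such that $B_2\triangle(Y\cup J')$ also displays $N_2$.
Hence $|I|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $M$ be an excluded minor for the union.
For each $\alpha$, it has a minor $N_\alpha$ that is an excluded minor for $\cM_\alpha$.
Put $N'_1=N_1$.
For $\alpha\geq2$, let $N'_\alpha$ be a minor of $M$ that is minimal with both an $N'_{\alpha-1}$-minor and an $N_\alpha$-minor.
Every proper minor of $M$ is representable over one of $F_1,\ldots,F_m$.
So Proposition~\ref{prop:intertwine} bounds the sizes of $N'_2,\ldots,N'_m$ in turn.
Since $N'_m$ lies in none of the classes, $M=N'_m$.
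\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KR}]
The first claim is a special case of Theorem~\ref{thm:union}, and Rota's conjecture is the case $|\cF|=1$.
Rota's conjecture is known for fields of order at most $4$; see~\cite{GGK}.
Mayhew, Whittle, and van Zwam~\cite[Theorem~1.8]{MWZ} derive it for $\F_5$ from the following statement.
If $M$ is representable over a fixed finite field, has a minor $N$, and has large enough branch-width in terms of $N$, then both $M\setminus x$ and $M/x$ have an $N$-minor for some $x$.
This follows from Theorem~\ref{thm:letter} with $m=1$ and Lemma~\ref{lem:exchange} with $T=E(N)$, since bounded path-width implies bounded branch-width.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Join an exceptional set to a common basis by basis exchanges in one of the two matroids.
We find a common basis $B$ and a set $J_0$ of size two such that $B\triangle J_0$ is exceptional.
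Let $A=(A_1,A_2)$ consist of matrices of $M_1$ and $M_2$ at $B$.
Call $J$ \emph{bad} if $B\triangle J$ is exceptional, that is, if exactly one component of $A[J]$ is nonsingular.

Let $T$ consist of $J_0$ and one element of $J-J_0$ for each bad set $J\not\subseteq J_0$.
Then $|T|\leq s+1$.
Put $I=E-T$.
Every bad subset of $J_0\cup I$ lies in $J_0$, so $A[I]$ is $0$-coherent.
Label $x\in I$ by $v(x)=A[J_0,\{x\}]$.

Let $J\subseteq I$ be null.
By coherence, there is $J'\subseteq J$ such that $A_\alpha[J']$ is nonsingular and has the same rank as $A_\alpha[J]$ for both $\alpha$.
The columns of $A[J,J_0]$ lie in the column space of $A[J]$.
Together with Lemma~\ref{lem:exchange}, this gives
$$
\rank A_\alpha[J'\cup J_0]=\rank A_\alpha[J\cup J_0]=|J'|+\rank A_\alpha[J_0].
$$
So $J'\cup J_0$ is bad, and $J'$ is empty.
Hence $A[J]=0$, and $v$ vanishes on $J$ by~\eqref{eq:null}.

Let $I_0=\{x\in I:v(x)=0\}$.
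We have shown that $A[I-I_0]$ has no null set.
Suppose that $A(x,y)\neq0$ for some $x\in I_0$ and $y\in I$.
This entry is a unit, so $z(x)=-v(y)/A(x,y)$ and $z(y)=0$ make $\{x,y\}$ null.
This is impossible because $A[\{x,y\}]\neq0$.
Thus the rows $I_0$ of $A[I]$ are zero.
By Theorem~\ref{thm:letter}, $A$ is a letter matrix with boundedly many letters.
This bounds both path-widths.

Let $c'$ be given by Lemma~\ref{lem:pump}.
A bad set with at least $c'$ elements in $I$ contains a smaller bad set with at most $c'$ fewer elements.
There are at most $s$ bad sets, so each has at most $sc'+|T|$ elements.
This bounds the distance between exceptional sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TU}]
Let $D$ be the integer matrix.
The binary and ternary matroids of $[I\mid D]$ have a common basis and at most $s$ exceptional sets.
Every submatrix of $D$ with determinant $\pm2$ gives an exceptional set, so Theorem~\ref{thm:almost} applies.
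\end{proof}

\end{document}
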